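\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,enumitem}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Ex}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\Sc}{\mathcal S}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lk}{lk}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Intersection patterns of sets with bounded Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite family of sets, let $f_k$ be the number of $(k+1)$-tuples with a common point. Kalai and Pat\'akov\'a considered planar sets whose $k$-wise and $(k+1)$-wise intersections are open and have at most $b$ components. They showed that $f_{k+1}=0$ implies $f_k=O(f_{k-1})$ if $b=1$ and $k\ge2$, or if $k>2b$. We prove this for all $k\ge2$ and all $b$, with a constant of the optimal order $b/k$, without openness and without any condition on the $(k+1)$-wise intersections. The result extends to $\R^d$ for all $k\ge d$ when the first $\lceil d/2\rceil$ Betti numbers are bounded, and none of these can be omitted.

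We also remove the assumption $f_{k+1}=0$. If these Betti numbers are bounded for all intersections and no point lies in more than $r$ sets, then $f_k=O(rf_{k-1})$ for $k>d$. The same holds for $k=d$ for open planar sets, and in every dimension if the first $d$ Betti numbers are bounded. In these two cases we obtain the upper bound theorem for convex sets up to a constant factor, and a fractional Helly theorem with linear dependence on the density.
\end{abstract}

\section{Introduction}

Let $\A=\{A_1,\dots,A_n\}$ be a family of sets, and write $A_\sigma$ for the intersection of the sets indexed by $\sigma\subseteq[n]$. The index sets with $A_\sigma\ne\emptyset$ are the \emph{faces} of the nerve of $\A$. A face with $k+1$ elements is a \emph{$k$-face}. We write $f_k$ for the number of $k$-faces, and $f^{\ind}_{k-1}$ for the number of $(k-1)$-faces contained in some $k$-face.

For convex sets in $\R^d$ these numbers are well understood. If no point lies in more than $r$ sets, the upper bound theorem of Kalai \cite{Kal} and Eckhoff \cite{Eck} determines the maximum of $f_k$, which is $O(r^{k-d+1}n^d)$ for $k\ge d$. In particular, if a fraction $\alpha$ of the $(d+1)$-tuples intersect, then $\Omega(\alpha n)$ sets have a common point. This is the fractional Helly theorem. Both results extend to good covers \cite{AKMM}.

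Kalai and Pat\'akov\'a found a bound of this kind for planar sets that may have any number of holes.

\begin{theorem}[Kalai and Pat\'akov\'a \cite{KP}]\label{t:KP}
Let $k\ge2$ and let $\A$ be a family of planar sets with $f_{k+1}=0$. Suppose that all $k$-wise and $(k+1)$-wise intersections are open and have at most $b$ components. Then
\[
f_k\le\frac{4k+1}{4k^2-7k+1}\,f^{\ind}_{k-1}\quad\text{if }b=1,\qquad\qquad f_k\le\frac b{k-2b}\,f^{\ind}_{k-1}\quad\text{if }b\ge2\text{ and }k>2b.
\]
\end{theorem}

For $b=1$ they also allow intersections that are single points. They expected a similar bound for every $b$ and every $k\ge2$.

Later work has concentrated on the fractional Helly property. Pat\'akov\'a \cite{Pat}, using a theorem of Holmsen and Lee \cite{HL}, proved it for families in $\R^d$ whose intersections have bounded Betti numbers in dimensions below $d/2$. Goaoc, Holmsen and Pat\'akov\'a \cite{GHP} reduced the size of the tuples in that result to a value independent of the bound, namely three in the plane. They did so by showing that a positive density of $k$-faces forces a positive density of $(k+1)$-faces. Avvakumov, Bin and Goaoc \cite{ABG} gave extensions to certain manifolds and to slowly growing Betti numbers. These proofs use Ramsey theory, and when $f_{k+1}=0$ they yield $f_k=o(n^{k+1})$ rather than a bound linear in $f_{k-1}$. The best possible upper bound theorem for such families is asked for in \cite[Question 7.2]{GHP}.

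In this paper we prove the bound expected in \cite{KP}, extend it to every dimension, and obtain upper bound theorems of the correct order in both $n$ and $r$.

\section{New results}\label{s:results}

We write $\beta_j(X)$ for the dimension of the singular homology group $H_j(X;\Z_2)$. Thus $\beta_0$ counts path-connected components. Throughout, $b,d\ge1$ are integers and $m=\lceil d/2\rceil$.

Our first result says that the constant for $b=1$ in Theorem \ref{t:KP} only has to be multiplied by $b$.

\begin{theorem}\label{t:plane}
Let $k\ge2$ and let $\A$ be a family of planar sets with $f_{k+1}=0$. Suppose that every $k$-wise intersection is open and has at most $b$ components, and that every $(k+1)$-wise intersection has finitely many components. Then
\[
f_k\le\frac{4k+1}{4k^2-7k+1}\;b\,f^{\ind}_{k-1}.
\]
On a closed connected surface of Euler genus $g$, the same holds with $bf^{\ind}_{k-1}+3g$ in place of $bf^{\ind}_{k-1}$.
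\end{theorem}

At the price of a constant factor we can drop all regularity assumptions and work in any dimension.

\begin{theorem}\label{t:main}
Let $k\ge d$ and let $\A$ be a family of arbitrary subsets of $\R^d$ with $f_{k+1}=0$. Suppose that $\beta_j(A_\rho)\le b$ whenever $0\le j<m$ and $|\rho|=k-j$. Then
\[
f_k\le c_d\,\frac b{k+1}\,f^{\ind}_{k-1},\qquad\text{where}\quad c_d=(d+1)\sum_{j=0}^{m-1}\binom dj\frac{(2d+2)^{j+1}}{(j+1)!}.
\]
\end{theorem}

In the plane, the only topological assumption is that $k$-wise intersections have at most $b$ path-connected components, and $c_2=18$.

Next we remove the condition $f_{k+1}=0$. This requires control of the higher intersections, so we assume
\begin{equation}\label{e:betti}
\beta_j(A_\sigma)\le b\qquad\text{for all }\sigma\ne\emptyset\text{ and }0\le j<m.
\end{equation}

\begin{theorem}\label{t:ubt}
There is a constant $c=c(b,d)$ with the following property. Let $\A$ be a family of subsets of $\R^d$ satisfying \eqref{e:betti}, with no point in more than $r$ sets. Then
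\[
f_k\le c\,r\,f_{k-1}
\]
in each of the following cases:
\begin{enumerate}[label=(\roman*),nosep]
\item $k\ge d+1$;
\item $k=d$, and \eqref{e:betti} holds for all $0\le j<d$;
\item $k=d=2$, and the sets are open.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:helly}
Let $\A$ be as in Theorem \ref{t:ubt}, let $n>d$, and write $f_d=\alpha\binom n{d+1}$. There is $c'=c'(b,d)>0$ such that $r\ge c'\alpha^{d+2}n$. Under the additional assumption of (ii) or (iii),
\[
r\ge c'\alpha n\qquad\text{and}\qquad f_k\le(cr)^{k-d+1}\binom nd\quad\text{for all }k\ge d.
\]
\end{corollary}

The last result provides matching examples.

\begin{theorem}\label{t:examples}
Let $k\ge d$.
\begin{enumerate}[label=(\roman*),nosep]
\item There are families of open sets satisfying the assumptions of Theorem \ref{t:main} (and of Theorem \ref{t:plane}, if $d=2$) with $f_k/f^{\ind}_{k-1}$ arbitrarily close to $b/(k-d+1)$.
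\item For every $j<m$ and $n>k$ there are $n$ sets in $\R^d$ with $f_{k+1}=0$ and $f_k=\binom n{k+1}$, whose nonempty intersections have reduced homology only in dimension $j$.
\end{enumerate}
\end{theorem}

\heading{Discussion on the sharpness of the bounds.}
By part (i), the constant in Theorem \ref{t:plane} is optimal up to a factor of $3$ for $k=2$, and up to a factor of $1+O(1/k)$ in general. The constant in Theorem \ref{t:main} is optimal up to a factor depending only on $d$. By part (ii), none of the first $m$ Betti numbers can be left unrestricted. The linear dependence on $r$ in Theorem \ref{t:ubt} is also optimal: for $r-d$ copies of $\R^d$ and many hyperplanes in general position, $f_k/f_{k-1}$ tends to $(r-k)/(k-d+1)$.

We do not know whether Theorem \ref{t:ubt} holds for $k=d\ge3$ under \eqref{e:betti} alone. In that case we have only Theorem \ref{t:main} and the polynomial bound in Corollary \ref{c:helly}. Also, $c(b,d)$ is very large, because the proof uses the fractional Helly theorem of \cite{Pat}.

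\heading{Organization of the paper.}
Theorem \ref{t:plane} is proved in Section \ref{s:plane} and Theorem \ref{t:main} in Section \ref{s:main}. Section \ref{s:ubt} treats cases (i) and (ii) of Theorem \ref{t:ubt}. Section \ref{s:triples} treats case (iii) and Corollary \ref{c:helly}. The examples are in Section \ref{s:examples}.

\section{Planar sets}\label{s:plane}

As in \cite{KP}, we count the edges of a planar graph that is a union of forests, one for each $k$-wise intersection, and we group its triangles by their labels. The new step is to contract edges, which removes the multiple edges responsible for the restriction $k>2b$.

\heading{A graph model.}
A \emph{labelled graph} is a finite simple plane graph $G$ with a set $S(x)\subseteq[n]$ at every vertex $x$. Let $G_\sigma$ be the subgraph induced by the vertices with $S(x)\supseteq\sigma$.

\begin{lemma}\label{l:model}
Suppose that $A_\sigma\subseteq\R^2$ is open and has finitely many components whenever $|\sigma|\ge k$. Then there is a labelled graph whose labels are exactly the faces with at least $k$ elements, and which satisfies $\beta_0(G_\sigma)\le\beta_0(A_\sigma)$ for $|\sigma|\ge k$.
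\end{lemma}

\begin{proof}
For $|\sigma|\ge k$, choose a base point labelled $\sigma$ in each component of $A_\sigma$, with all base points distinct. For $\tau\subset\sigma$ with $|\tau|\ge k$, join every base point of $A_\sigma$ to the base point of its component of $A_\tau$ by a polygonal arc in $A_\tau$, labelled $\tau$. All arcs are drawn in general position. Every crossing becomes a vertex, labelled by the union of the labels of the arcs through it. Thus each vertex $x$ lies in $A_{S(x)}$.

Now perform rounds $s=k,\dots,n$. In round $s$, take every existing crossing $x$ with $|S(x)|=s$, and join it to the base point of its component of $A_{S(x)}$ by an arc in $A_{S(x)}$ labelled $S(x)$. A new crossing on this arc either has label $S(x)$, and is then already joined to that base point, or has a larger label and is treated later. At the end, every vertex of $G_\tau$ is joined within $G_\tau$ to a base point of $A_\tau$. Finally, discard parallel edges.
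\end{proof}

\begin{observation}\label{o:contract}
Under the assumptions of Theorem \ref{t:plane}, there is a labelled graph $G$ whose labels are exactly the $k$-faces, such that adjacent labels share exactly $k$ elements and each $G_\tau$ with $|\tau|=k$ is a forest with at most $b$ components.
\end{observation}

\begin{proof}
Start with Lemma \ref{l:model}. While some edge $xy$ has $S(x)\subseteq S(y)$, contract it to a vertex labelled $S(y)$ and discard parallel edges. This does not increase any $\beta_0(G_\tau)$, and every $k$-face still occurs as a label. Afterwards each edge lies in at most one $G_\tau$ with $|\tau|=k$, and vertices with $k$-element labels are incident to no such edge. Delete these vertices, and keep only the edges of one spanning forest of each $G_\tau$.
\end{proof}

\begin{lemma}\label{l:labels}
If such a graph has $v$ vertices and $e$ edges, then it has at most $\kappa(3v-e)$ distinct labels, where $\kappa=(4k+1)/3$.
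\end{lemma}

\heading{Proof of Theorem \ref{t:plane} in the plane.}
Each vertex lies in $k+1$ of the forests and each edge in exactly one. Counting their components gives
\[
bf^{\ind}_{k-1}\ge(k+1)v-e=(k-2)v+(3v-e)\ge\Bigl(k-2+\frac3{4k+1}\Bigr)f_k,
\]
which is the required bound. \qed

\begin{proof}[Proof of Lemma \ref{l:labels}]
We may assume that $G$ is connected and $v\ge3$. In this proof, faces are faces of plane graphs. Write $|F|$ for the length of the boundary walk of $F$, and call a face of $G$ \emph{long} if $|F|\ge4$. Euler's formula gives
\begin{equation}\label{e:euler}
\sum_{F\text{ long}}(|F|-3)=3v-e-6.
\end{equation}

Every cycle has at least three distinct labels, since otherwise it would lie in one forest. If $\sigma_1,\sigma_2,\sigma_3$ label a triangle, then $\sigma_3\subset\sigma_1\cup\sigma_2$, since otherwise the triangle would lie in $G_{\sigma_1\cap\sigma_2}$. Call a class of triangular faces, under the equivalence generated by sharing an edge, a \emph{patch}. All labels on a patch are therefore subsets of one $(k+2)$-element set, so there are at most $k+2$ of them. This settles the case without long faces.

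Let $K$ be a component of the subgraph formed by the boundaries of the long faces. The faces of $K$ are some long faces $F$ of $G$ and some other faces $Q$. In every corner of such a $Q$ all faces of $G$ are triangles, so a single patch runs along the whole boundary of $Q$. Every edge of this boundary has a long face on its other side. Hence $\sum|Q|\le\sum|F|$, and the boundary of $Q$ contains a cycle. So the patch has at most $k-1$ labels that do not occur on $K$.

By Euler's formula for $K$, the number of labels on $K$ and on the patches touching it is at most
\[
v(K)+\sum_Q(k-1)=2+\sum_F\frac{|F|-2}2+\sum_Q\Bigl(\frac{|Q|-2}2+k-1\Bigr).
\]
As $k\ge2$ and $|Q|\ge3$, the term of $Q$ is at most $\frac{2k-1}6|Q|$. The total is therefore at most
\[
2+\sum_F\Bigl(\frac{k+1}3|F|-1\Bigr)\le2+\kappa\sum_F(|F|-3).
\]

Since $G$ is connected, we can order the components $K$ so that each one except the first touches a patch that also touches an earlier one. At least three vertices of $K$ lie on that patch, and their labels have already been counted. So the summand $2$ is needed only once, and \eqref{e:euler} finishes the proof.
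\end{proof}

\heading{Surfaces.}
Lemma \ref{l:model} and Observation \ref{o:contract} hold on any surface. In Lemma \ref{l:labels}, define the faces of a connected graph by capping the boundary circles of its regular neighbourhood with discs. The surfaces obtained from the components of $G$ have total Euler genus at most $g$. For a component of Euler genus $g'$, the right side of \eqref{e:euler} increases by $3g'$, and the formula for $v(K)$ remains an upper bound. Thus there are at most $\kappa(3v-e+3g)$ labels, which gives the second part of Theorem \ref{t:plane}.

\section{Proof of Theorem \ref{t:main}}\label{s:main}

If there are many faces, linear algebra gives a system of singular chains of dimension at most $m$ inside the intersections. An obstruction of van Kampen--Flores type then forces chains in two disjoint intersections to meet.

The use of chain maps for this purpose comes from \cite{GPPTW}. We replace the Ramsey arguments there by a dimension count. Two generic weights for each colour class appear in bipartite rigidity \cite{KNN}. The way we show that the obstruction is nonzero is inspired by the anisotropy in characteristic two of Papadakis and Petrotou \cite{PP}.

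\heading{Towers.}
Let $\K$ be a field of characteristic two. Let $L$ be a chain complex over $\K$ in nonnegative degrees, with a linear form $\varepsilon$ on $L_0$ that vanishes on boundaries. Let $T$ exchange the factors of $L\otimes L$. A \emph{tower of height $h$} is a sequence $D_0,\dots,D_h$ in $L\otimes L$, with $D_j$ of degree $j$, such that
\[
\partial D_{j+1}=(1+T)D_j\qquad(0\le j<h).
\]
Its \emph{value} is $(\varepsilon\otimes\varepsilon)(D_0)$.

Let $C$ be the singular chain complex of $\R^d$ over $\K$, with $\varepsilon$ the sum of the coefficients. Let $\widetilde C\subset C\otimes C$ be spanned by the pairs of simplices with disjoint images. The next lemma is a standard form of the Borsuk--Ulam theorem.

\begin{lemma}\label{l:BU}
Every tower of height $d$ in $\widetilde C$ has value zero.
\end{lemma}

\begin{proof}
In characteristic two, the Eilenberg--Zilber shuffle map commutes with $T$. Composing it with $(x,y)\mapsto(x-y)/|x-y|$ gives singular chains in $S^{d-1}$ that satisfy the tower relations, with $T$ the antipodal map. Their images $\bar D_j$ in $\R P^{d-1}$ are cycles. The connecting homomorphism of the transfer sequence \cite[Section 2.B]{Hat} sends $[\bar D_{j+1}]$ to $[\bar D_j]$. Since $H_d(\R P^{d-1};\K)=0$, we get $[\bar D_0]=0$.
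\end{proof}

If the tower is one step higher, only half of the degrees of $L$ need to be mapped to $\R^d$. This is a chain version of the deduction of the van Kampen--Flores theorem from the topological Radon theorem, as in \cite{BFZ}.

Call a subcomplex $E\subseteq L\otimes L$ \emph{free} if it has a basis of bihomogeneous elements that is permuted by $T$, with no fixed element of degree at most $d+1$. Write $E_{p,q}$ for its part of bidegree $(p,q)$.

\begin{lemma}\label{l:half}
Let $E$ be free, and let $\varphi\colon L_{\le m}\to C$ be a chain map preserving $\varepsilon$. Suppose that $\varphi\otimes\varphi$ maps $E_{p,q}$ into $\widetilde C$ whenever $p,q\le m$ and $p+q\le d$. Then every tower of height $d+1$ in $E$ has value zero.
\end{lemma}

\begin{proof}
In degrees at most $d+1$, every $T$-invariant element of $E$ lies in $(1+T)E$. The same is true in the subcomplex $E'=\bigoplus_{p,q\le m}E_{p,q}$.

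Given the tower $(D_j)$, choose $D'_{d+1}\in E$ with $(1+T)D'_{d+1}=(1+T)D_{d+1}$ and with components only in bidegrees $p\ge q$. The element $(1+T)D_{d+1}$ is a cycle, so $\partial D'_{d+1}$ is invariant. Its components satisfy $p\ge q-1$, and hence $|p-q|\le1$ by invariance. As $p+q=d$, it lies in $E'$. We can now choose $D'_d,\dots,D'_0\in E'$ successively with $(1+T)D'_j=\partial D'_{j+1}$, since each $\partial D'_j$ is again invariant. By Lemma \ref{l:BU}, the tower $(D'_j)$ has value zero.

The element $D_{d+1}+D'_{d+1}$ is invariant, so it equals $(1+T)F_{d+1}$ for some $F_{d+1}\in E$. By descending induction, $D_j+D'_j+\partial F_{j+1}$ is invariant and so equals $(1+T)F_j$ for some $F_j\in E$. For $j=0$ this shows that the two towers have the same value.
\end{proof}

\heading{Constructing chain maps.}
Suppose that $L$ has a homogeneous basis in which every element $x$ has a \emph{type} $\rho(x)\subseteq[n]$ of size $k+1-\deg x$. Suppose further that $\partial x$ involves only elements whose types contain $\rho(x)$, and that the elements of degree $0$ have distinct types. Let $\Sc$ be a set of $k$-faces that occur as types, and fix a point $a_\sigma\in A_\sigma$ for each $\sigma\in\Sc$.

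\begin{observation}\label{o:chains}
Let $1\le t\le k$. Suppose that $|\Sc|>\sum_x\beta_{\deg x-1}(A_{\rho(x)})$, where the sum is over the basis elements of degrees $1,\dots,t$ whose type lies in a member of $\Sc$. Then there are a nonzero $z\in\K^{\Sc}$ and a chain map $\varphi\colon L_{\le t}\to C$ such that every $\varphi(x)$ is supported in $A_{\rho(x)}$, and $\varphi(x)=z_\sigma a_\sigma$ if $x$ has degree $0$ and type $\sigma$. Here $z_\sigma=0$ for $\sigma\notin\Sc$.

In the terms $\beta_0(A_\tau)$, it suffices to count the path-connected components that contain some $a_\sigma$ with $\tau\subset\sigma\in\Sc$.
\end{observation}

\begin{proof}
We define $\varphi$ degree by degree, linearly in $z$, while shrinking the space of allowed vectors $z$. If $\rho(x)$ lies in no member of $\Sc$, put $\varphi(x)=0$. Otherwise $\varphi(\partial x)$ is a cycle in $A_{\rho(x)}$ that depends linearly on $z$. Requiring it to be a boundary there imposes at most $\beta_{\deg x-1}(A_{\rho(x)})$ linear conditions, since Betti numbers over $\K$ and $\Z_2$ agree. For $\deg x=1$, only the stated components give conditions. On the remaining subspace, choose a filling $\varphi(x)$ linearly in $z$. There are fewer than $|\Sc|$ conditions in total.
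\end{proof}

We always equip $L$ with the form $\varepsilon$ pulled back by $\varphi$. It takes the value $z_\sigma$ on the basis element of type $\sigma$ and vanishes on boundaries.

\heading{The case $k=d$.}
The following proposition is the main step.

\begin{prop}\label{p:critical}
Let $\A$ be a family in $\R^d$ with $f_{d+1}=0$, and let $\Sc$ be a set of $d$-faces. Then
\[
|\Sc|\le\sum_{j=0}^{m-1}\frac{(2d+2)^{j+1}}{(j+1)!}\sum_\rho\beta_j(A_\rho),
\]
where $\rho$ runs over the $(d-j)$-element sets contained in a member of $\Sc$. The terms $\beta_0$ may be counted as in Observation \ref{o:chains}.
\end{prop}

\begin{proof}
Partition $[n]$ into colour classes $V_0,\dots,V_d$, and call a set \emph{colourful} if its elements have distinct colours. We show that the set $\Sc'$ of colourful members of $\Sc$ satisfies
\begin{equation}\label{e:colourful}
|\Sc'|\le\sum_{j<m}2^{j+1}\sum_{\rho\text{ colourful}}\beta_j(A_\rho).
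\end{equation}
In a uniformly random colouring, a $(d-j)$-element set is $(d+1)^{j+1}/(j+1)!$ times as likely to be colourful as a $(d+1)$-element set. So the proposition follows by taking expectations.

Let $\K=\Z_2(\xi_v,\eta_v:v\in[n])$ be the field of rational functions in $2n$ variables. Let $L^i$ be the complex with basis $V_i$ in degree $0$ and basis $\xi,\eta$ in degree $1$, where
\[
\partial\xi=\sum_{v\in V_i}\xi_v\,v,\qquad\partial\eta=\sum_{v\in V_i}\eta_v\,v.
\]
Put $L=L^0\otimes\dots\otimes L^d$. A basis element of $L$ consists of a colourful set, which is its type, and a choice of $\xi$ or $\eta$ for each missing colour. If \eqref{e:colourful} fails, Observation \ref{o:chains} with $t=m$ gives a nonzero $z\in\K^{\Sc'}$ and a chain map $\varphi$. We contradict Lemma \ref{l:half}.

\emph{The subcomplex.} For $v\in V_i$ put $\psi_v=\eta_v\xi+\xi_v\eta\in L^i$. The coefficient of $u$ in $\partial\psi_v$ is $[u,v]:=\xi_u\eta_v+\xi_v\eta_u$, which vanishes for $u=v$. Let $E^i\subset L^i\otimes L^i$ have the basis
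\[
u\otimes v\ \ (u\ne v),\qquad\psi_v\otimes v,\qquad v\otimes\psi_v,\qquad\omega=\xi\otimes\eta+\eta\otimes\xi,
\]
where $u,v\in V_i$. Since $\partial\omega=\sum_v(\psi_v\otimes v+v\otimes\psi_v)$, this is a subcomplex.

Reordering the factors, view $E=E^0\otimes\dots\otimes E^d$ as a subcomplex of $L\otimes L$. It is free, because its only fixed basis element $\omega\otimes\dots\otimes\omega$ has degree $2d+2$. Every basis element of $E_{p,q}$ is a combination of terms $x\otimes y$ with $\rho(x)\cap\rho(y)=\emptyset$. If $p+q\le d$, then
\[
|\rho(x)\cup\rho(y)|=2d+2-p-q\ge d+2,
\]
so $A_{\rho(x)}$ and $A_{\rho(y)}$ are disjoint. Thus Lemma \ref{l:half} applies to $E$.

\emph{The tower.} The elements
\[
D^i_0=\sum_{u<v}[u,v]\,u\otimes v,\qquad D^i_1=\sum_v\psi_v\otimes v,\qquad D^i_2=\omega,\qquad D^i_j=0\quad(j\ge3)
\]
form a tower of infinite height in $E^i$. If $(D_j)$ and $(D'_j)$ are infinite towers, then so is $D''_h=\sum_{j+l=h}D_j\otimes T^jD'_l$, with $T$ acting on both factors. Indeed,
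\[
\partial D''_{h+1}=\sum_{j+l=h}\bigl((1+T)D_j\otimes T^{j+1}D'_l+D_j\otimes(T^j+T^{j+1})D'_l\bigr)=(1+T)D''_h.
\]
Hence $E$ contains an infinite tower that starts with $D^0_0\otimes\dots\otimes D^d_0$.

\emph{Its value.} As $\varepsilon$ vanishes on boundaries, we may replace each $D^i_0$ by
\[
D^i_0+\partial\xi\otimes\partial\eta=\sum_{u<v}\xi_v\eta_u\,(u\otimes v+v\otimes u)+\sum_v\xi_v\eta_v\,v\otimes v.
\]
These are symmetric matrices, and so is their tensor product $M$. The value is $\sum_{\sigma,\sigma'}z_\sigma M_{\sigma\sigma'}z_{\sigma'}$. In characteristic two the off-diagonal terms cancel in pairs, which leaves
\[
\sum_{\sigma\in\Sc'}z_\sigma^2\prod_{v\in\sigma}\xi_v\eta_v.
\]
After clearing denominators, each $z_\sigma^2$ is a polynomial in which all exponents are even. So in every monomial coming from $\sigma$, the variable $\xi_v$ has odd exponent exactly when $v\in\sigma$. Different faces cannot cancel, and the value is nonzero. This is the desired contradiction.
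\end{proof}

\heading{Proof of Theorem \ref{t:main}.}
For each $\lambda\subseteq[n]$ of size $k-d$, apply Proposition \ref{p:critical} to all $d$-faces of the family $\{A_\lambda\cap A_v\}_{v\notin\lambda}$, and sum over $\lambda$. At most $\binom kjf^{\ind}_{k-1}$ sets of size $k-j$ lie in a $k$-face. Therefore
\[
\binom{k+1}{k-d}f_k\le\sum_{j<m}\frac{(2d+2)^{j+1}}{(j+1)!}\binom{k-j}{k-d}\binom kj\,b\,f^{\ind}_{k-1}.
\]
It remains to use $\binom{k-j}{k-d}\binom kj=\binom dj\binom k{k-d}$ and $\binom k{k-d}\big/\binom{k+1}{k-d}=\frac{d+1}{k+1}$. \qed

\section{Families of arbitrary depth}\label{s:ubt}

In this section we prove cases (i) and (ii) of Theorem \ref{t:ubt}. Put $(k_0,t)=(d+1,m)$ in the first case and $(k_0,t)=(d,d)$ in the second. Thus $\beta_j(A_\sigma)\le b$ for $j<t$.

The \emph{link} $\lk\lambda$ of a face $\lambda$ is the nerve of $\{A_\lambda\cap A_v\}_{v\notin\lambda}$. This family again satisfies our assumptions. The \emph{degree} $\deg\lambda$ is the number of vertices of the link.

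\heading{Maximal faces.}
For maximal faces, a different tower lets us ignore the rest of the nerve. A related result for connected planar covers, the vanishing of the third homology of the nerve, is due to Holmsen, Kim and Lee \cite{HKL}.

\begin{prop}\label{p:maximal}
For $k\ge k_0$, at most $2^kbf_{k-1}$ of the $k$-faces are maximal under inclusion.
\end{prop}

\begin{proof}
Take $\K=\Z_2$. Let $L$ have one basis element $x^\rho=\prod_{v\in\rho}x_v$ of type $\rho$ for every $\rho\subseteq[n]$ with $|\rho|\le k+1$. The boundary is multiplication by $\sum_vx_v$, where $x_v^2=0$ and monomials with more than $k+1$ factors are zero.

At most $\binom kjf_{k-1}$ sets of size $k-j$ lie in a $k$-face. So if the proposition fails, Observation \ref{o:chains} applies to the set of maximal $k$-faces. We get $\varphi\colon L_{\le t}\to C$ and a maximal face $\sigma$ with $z_\sigma=1$. Rename its elements $0,\dots,k$.

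Write $y_v$ for the variables of the second factor of $L\otimes L$, and put $s_v=x_v+y_v$. The boundary of $L\otimes L$ is multiplication by $\sum_vs_v$, and
\[
s_v^2=0,\qquad s_vx_v=x_vy_v,\qquad s_vx_vy_v=0.
\]
Let $E$ be spanned by the nonzero monomials $x^\rho y^{\rho'}$ with $\rho\cup\rho'\supsetneq\sigma$. It is a subcomplex, and it is free because $|\rho\cup\rho'|>k+1$ forces $\rho\ne\rho'$. Since $\sigma$ is maximal, $A_\rho\cap A_{\rho'}=\emptyset$ for all these monomials.

For $0\le j\le k$ define
\[
F_j=s_0\cdots s_{j-1}\,x_j\prod_{i=j+1}^kx_iy_i,\qquad D_j=s'F_j,\qquad\text{where }s'=\sum_{v\notin\sigma}s_v.
\]
Then $D_j\in E$ has degree $j$. The relations above give
\[
(s_0+\dots+s_k)F_{j+1}=(1+T)F_j,\qquad(s_0+\dots+s_k)F_0=x^\sigma y^\sigma.
\]
As $(s')^2=0$, the first identity shows that $(D_j)$ is a tower of height $k$. The second gives $D_0=\partial F_0+x^\sigma y^\sigma$, so the value is $z_\sigma^2=1$. This contradicts Lemma \ref{l:half} in case (i). In case (ii), $\varphi$ is defined up to degree $d$, and we contradict Lemma \ref{l:BU} directly.
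\end{proof}

Random sampling, in the style of Clarkson and Shor \cite{CS}, extends this to faces of small degree. A \emph{$p$-sample} of a set contains each element independently with probability $p$.

\begin{observation}\label{o:poor}
For $k\ge k_0$ and $\Delta\ge1$, at most $2^{k+2}b\Delta f_{k-1}$ of the $k$-faces have degree at most $\Delta$.
\end{observation}

\begin{proof}
Take a $p$-sample of $\A$ with $p=1/(2\Delta)$. Each such face is a maximal face of the sample with probability at least $p^{k+1}/2$. By Proposition \ref{p:maximal}, the expected number of maximal $k$-faces of the sample is at most $2^kbp^kf_{k-1}$.
\end{proof}

\heading{Finding a dense link.}
We use the following theorem, with no information about the size of $h$ or $\delta$.

\begin{theorem}[Pat\'akov\'a {\cite[Theorem 2.3]{Pat}}]\label{t:FH}
There is $h=h(b,d)$ such that for every $\alpha\in(0,1)$ there is $\delta=\delta(\alpha,b,d)>0$ with the following property. If a family of at least $h$ subsets of $\R^d$ satisfies \eqref{e:betti}, and at least an $\alpha$ fraction of its $h$-tuples intersect, then at least a $\delta$ fraction of its members have a common point.
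\end{theorem}

After adjusting the constants, a weighted form follows: \emph{if $h$ independent samples from a probability distribution on $\A\cup\{\emptyset\}$ intersect with probability at least $\alpha$, then some point lies in a random sample with probability at least $\delta$.} To see this, move the family into a ball by a homeomorphism, and take many copies of each set, in proportion to its probability. Make the copies distinct by giving each a private point outside the ball, which increases $b$ by at most one.

\heading{Proof of Theorem \ref{t:ubt}(i) and (ii).}
Write $k=k_0$. Let $\mu$ be the maximum of $f_k(\lk\lambda)/f_{k-1}(\lk\lambda)$ over all faces $\lambda$, including the empty one, for which the denominator is nonzero. For $j\ge k$, summing over all $\lambda$ of size $j-k$ gives $\binom{j+1}{j-k}f_j\le\mu\binom j{j-k}f_{j-1}$. Hence
\begin{equation}\label{e:mu}
f_j\le\mu f_{j-1}\qquad(j\ge k).
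\end{equation}
It suffices to prove $\mu\le cr$. We may assume that $\mu$ exceeds any given constant depending on $b$ and $d$. Passing to a link that attains the maximum, we may also assume that $f_k=\mu f_{k-1}$. Inequality \eqref{e:mu} remains valid, since links of links are links.

By \eqref{e:mu}, the average degree of a $k$-face is at most $(k+2)\mu$. Call a $k$-face \emph{light} if its degree is at most $(2k+4)\mu$. At least half of the $k$-faces are light. Let $\Sc_j$ be the set of $j$-faces that contain a light face. We claim that for $k\le j\le k+h$,
\begin{equation}\label{e:grow}
|\Sc_j|\ge\gamma_j\,\mu^{j-k+1}f_{k-1},
\end{equation}
where $\gamma_j>0$ depends only on $j$, $b$ and $d$. This holds for $j=k$ with $\gamma_k=1/2$.

Given \eqref{e:grow}, put $\Delta=\gamma_j\mu/(2^{j+3}b)$, which is at least $1$. By \eqref{e:mu} we have $f_{j-1}\le\mu^{j-k}f_{k-1}$. So Observation \ref{o:poor} shows that at least half of the members of $\Sc_j$ have degree greater than $\Delta$. Hence $|\Sc_{j+1}|\ge\Delta|\Sc_j|/(2j+4)$, which proves the claim.

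Put $\gamma=\gamma_{k+h}$. By \eqref{e:grow}, some light face $\sigma$ lies in at least $\gamma\mu^h$ faces of dimension $k+h$. The sets indexed by the vertices of $\lk\sigma$ thus form at least $\gamma\mu^h$ intersecting $h$-tuples. Their number lies between $\gamma^{1/h}\mu$ and $(2k+4)\mu$. Theorem \ref{t:FH}, with $\alpha=\gamma(2k+4)^{-h}$, gives a point in at least $\delta\gamma^{1/h}\mu$ of them. So $r\ge\delta\gamma^{1/h}\mu$, as required. \qed

\section{Triples of planar sets}\label{s:triples}

We now prove Theorem \ref{t:ubt}(iii). The plan is to take a sample, remove all points covered four times, and apply Proposition \ref{p:critical}. We must show that the removal does not break the pairwise intersections into too many pieces.

Let $G$ be given by Lemma \ref{l:model} with $k=2$. For each $2$-face $\sigma$, fix a vertex $a_\sigma$ with label $\sigma$. Let $R$ be a $p$-sample of $[n]$, and let $G^R$ be obtained from $G$ by deleting the vertices with $|S(x)\cap R|\ge4$. No $a_\sigma$ is deleted. For a $1$-face $\tau\subseteq R$, let $g_\tau$ be the number of components of $G^R_\tau$ that contain some $a_\sigma$ with $\tau\subset\sigma\subseteq R$.

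\begin{lemma}\label{l:cut}
There are an integer $q$ and a number $\theta_0>0$, depending only on $b$, such that for $p\le\theta_0/r$ and every $1$-face $\tau$,
\[
\Ex[\,g_\tau\mid\tau\subseteq R\,]\le b+\frac{p\deg\tau}{72}+4b\sum_{I\in\lk\tau,\ |I|\ge2}(qp)^{|I|}.
\]
\end{lemma}

\heading{Proof of Theorem \ref{t:ubt}(iii).}
No four of the planar sets $G^R_{\{i\}}$, $i\in R$, have a common point. By Proposition \ref{p:critical} with the points $a_\sigma$, the number of $2$-faces contained in $R$ is at most $6\sum_{\tau\subseteq R}g_\tau$. Take expectations, divide by $p^2$, and use $\sum_\tau\deg\tau=3f_2$. This gives
\[
pf_2\le6bf_1+\frac{pf_2}4+24b\sum_{i\ge2}\binom{i+2}2(qp)^if_{i+1}.
\]
By case (i), $f_{i+1}\le(cr)^{i-1}f_2$, where $c$ is the constant obtained for that case. For $p=\theta/r$, the last term is therefore at most
\[
24bq\,pf_2\sum_{i\ge2}\binom{i+2}2(cq\theta)^{i-1}.
\]
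This is at most $pf_2/4$ if $\theta\le\theta_0$ is small enough in terms of $b$. Hence $f_2\le12b\theta^{-1}rf_1$. \qed

\begin{proof}[Proof of Lemma \ref{l:cut}]
Take $h$ and $\delta$ from the weighted form of Theorem \ref{t:FH}. Put $q=1728h$ and $\alpha=1/(288q^h)$, and choose $\theta_0<\min\{\delta(\alpha,b,2),1/2\}$. Let $V$ be the vertex set of $\lk\tau$. Write $H=G_\tau$ and $a_v=a_{\tau\cup\{v\}}$. Choose a root in each component of $H$, and for each $v\in V$ fix a path $P_v$ in $H$ from $a_v$ to a root.

\emph{Obstacles.} Let $R_1,\dots,R_q$ be independent $p$-samples of $V$, with $R_1=R\cap V$. An \emph{obstacle of colour $i$} is a pair $(I,i)$, where $I\subseteq R_i$ is a two-element face of $\lk\tau$. A vertex $x$ of $H$ \emph{carries} this obstacle, and its colour, if $I\subseteq S(x)$. Let $O(x)$ be the set of obstacles carried by $x$. Then $G^R_\tau$ is obtained from $H$ by deleting the vertices that carry colour $1$.

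Let $Z$ be the number of faces $I\in\lk\tau$ with $|I|\ge2$ and $I\subseteq R_1\cup\dots\cup R_q$. Its expectation is at most the sum in the lemma.

Fix $v\in V$. For each colour $i$, consider the first vertex of $P_v$ that carries colour $i$. Let $u_i$ be the least element of $V$ occurring in an obstacle of colour $i$ at that vertex. If there is no such vertex, leave $u_i$ undefined and put $A_{u_i}=\emptyset$. The random sets $A_{u_i}$ are independent and identically distributed. Since $u_i\in R_i$, any given point lies in $A_{u_i}$ with probability at most $pr<\delta$.

Call $v$ \emph{good} if no $h$ of the sets $A_{u_1},\dots,A_{u_q}$ intersect. By the weighted form of Theorem \ref{t:FH}, $v$ fails to be good with probability at most $q^h\alpha$. If $v$ is good, no face contains $u_i$ for $h$ different colours $i$.

Call a good $v$ \emph{blocked} if $P_v$ carries at least $2h-1$ colours. In that case let $Q_v$ be the shortest initial segment of $P_v$ that does so. Fewer than $h$ colours appear for the first time at its last vertex, so $Q_v$ carries at most $3h$ colours. Let $\Lambda_v$ be the set of obstacles carried by $Q_v$.

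Two blocked elements $v,w$ are \emph{close} if $a_v$ and $a_w$ are joined by a path that carries only obstacles from $\Lambda_v\cup\Lambda_w$. Choose greedily, in the order of $V$, a maximal set $U$ of blocked elements no two of which are close.

\emph{We claim that $|U|\le2bZ$.} For $v\in U$, consider the subgraph of $H$ induced by the vertices with $O(x)\subseteq\Lambda_v$, and let $X_v$ be its component containing $Q_v$. By the choice of $U$, the graphs $X_v$ are pairwise disjoint and nonadjacent.

For a nonempty set $O$ of obstacles, consider the subgraph induced by the vertices with $O(x)\supseteq O$. Call one of its components a \emph{peak} if $O(x)=O$ at all its vertices. A peak is a component of $G_{\tau\cup I}$, where $I$ is the union of the pairs in $O$. So there are at most $bZ$ peaks. Distinct peaks are disjoint, and each peak either lies in some $X_v$ or avoids them all.

From every vertex with $O(x)\ne\emptyset$ there is a path to a peak along which $O(\cdot)$ is nondecreasing. Indeed, if $x$ is not in a peak, we can walk through vertices with the same set $O(x)$ until we reach a larger set, and then repeat. From each such vertex outside the peaks, draw an arrow to the next vertex of a shortest path of this kind. Following the arrows always leads to a peak.

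An arrow cannot enter $X_v$ from outside, since its tail would then belong to $X_v$. Hence the vertices outside $\bigcup X_v$ that carry obstacles split into connected \emph{basins}, one for each peak outside $\bigcup X_v$.

Suppose that $X_v$ contains no peak. For a colour $i$ carried by $Q_v$, follow the arrows from the vertex at which $u_i$ was chosen. They leave $X_v$ into an adjacent basin, and the face $I$ of its peak contains $u_i$. There are at least $2h-1$ such colours and $v$ is good. So $X_v$ is adjacent to at least three basins.

Contract each such $X_v$ and each basin to a vertex, and keep only the edges between the two kinds. The resulting simple bipartite planar graph has at most twice as many edges as vertices. Thus the number of these $X_v$ is at most twice the number of basins. Every other $X_v$ contains a peak of its own, and the claim follows.

\emph{Counting components.} Let $Y_v^i$ be the event that no path avoiding colour $i$ joins $a_v$ to a root or to some $a_w$ with $w\in U$. If $v$ is good, then $a_v$ is joined to one of these vertices by a path carrying at most $6h$ colours. The construction is symmetric in the colours, so
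\[
\Pr[Y_v^1]\le q^h\alpha+\frac{6h}q=\frac1{144}.
\]

The event $Y_v^1$ depends only on the set of obstacles. If $v\in R_1$ occurs in no obstacle of colour $1$, then removing $v$ from $R_1$ does not change that set. Therefore the probability that $v\in R_1$, that $v$ occurs in no obstacle of colour $1$, and that $Y_v^1$ holds, is at most $\frac p{1-p}\Pr[Y_v^1]\le p/72$.

A component counted by $g_\tau$ contains a root, or some $a_w$ with $w\in U$, or some $a_v$ with $v\in R_1$ for which $Y_v^1$ holds. At most $2Z$ elements occur in obstacles of colour $1$. So the expectation of $g_\tau$ is at most $b+(2b+2)\Ex Z+p|V|/72$, which proves the lemma.
\end{proof}

\heading{Proof of Corollary \ref{c:helly}.}
In cases (ii) and (iii), iterate Theorem \ref{t:ubt} and use $f_{d-1}\le\binom nd$. This gives the bound on $f_k$. For $k=d$ it gives $r\ge\alpha n/(c(d+1)^2)$.

In general, assume $\alpha>0$ and let $\ell=\lceil K/\alpha\rceil$, where $K=K(b,d)$ is large. If $\ell>n$, then $r\ge1$ suffices. Otherwise, choose $\ell$ of the sets uniformly at random. By case (i), they span a $(d+1)$-face with probability at most
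\[
f_{d+1}(\ell/n)^{d+2}\le c\alpha\ell^{d+2}r/n.
\]
If they do not, Theorem \ref{t:main} applies to them. Taking the expected number of $d$-faces,
\[
\alpha\binom\ell{d+1}\le c_db\binom\ell d+c\alpha\ell^{d+2}\,\frac rn\binom\ell{d+1}.
\]
For large $K$, the first term on the right is at most half of the left side. Hence $r\ge n/(2c\ell^{d+2})$. \qed

\section{Proof of Theorem \ref{t:examples}}\label{s:examples}

For (i), put $t=k-d+1$ and take disjoint open balls $B_w$, indexed by $w\in[b]^t$. For $i\in[t]$ and $j\in[b]$, let $U_{i,j}$ be the union of the balls with $w_i=j$. For each ball choose $s$ hyperplanes in general position, with all vertices of the arrangement inside the ball. Replace them by thin open slabs and intersect these with the ball. Let $W_l$ be the union of the $l$th slabs of all the balls.

The family consists of the sets $U_{i,j}$ and $W_l$. A point lies in at most $t+d=k+1$ of them. All components of all intersections are convex, and $k$-wise intersections have at most $b$ components. Moreover,
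\[
f_k=b^t\binom sd,\qquad f^{\ind}_{k-1}=tb^{t-1}\binom sd+b^t\binom s{d-1}.
\]
The ratio tends to $b/t$ as $s\to\infty$.

For (ii), let $X$ be the $j$-skeleton of the order complex of the nonempty subsets of $[n]$ with at most $k+1$ elements. Since $2j+1\le d$, it embeds in $\R^d$. Let $A_v$ be the subcomplex induced by the subsets containing $v$. Then $A_\rho$ is empty for $|\rho|>k+1$. Otherwise it is the $j$-skeleton of a cone with apex $\rho$, so its reduced homology vanishes outside dimension $j$. \qed

\begin{thebibliography}{GPPTW17}
\small

\bibitem[ABG26]{ABG} S.~Avvakumov, M.~Bin, and X.~Goaoc. Intersection patterns of set systems on manifolds with slowly growing homological shatter functions. In \emph{Proc.\ SoCG 2026}. arXiv:2601.02920.

\bibitem[AKMM02]{AKMM} N.~Alon, G.~Kalai, J.~Matou\v sek, and R.~Meshulam. Transversal numbers for hypergraphs arising in geometry. \emph{Adv.\ Appl.\ Math.}, 29, 2002.

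\bibitem[BFZ14]{BFZ} P.~V.~M. Blagojevi\'c, F.~Frick, and G.~M. Ziegler. Tverberg plus constraints. \emph{Bull.\ Lond.\ Math.\ Soc.}, 46, 2014.

\bibitem[CS89]{CS} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput.\ Geom.}, 4, 1989.

\bibitem[Eck85]{Eck} J.~Eckhoff. An upper-bound theorem for families of convex sets. \emph{Geom.\ Dedicata}, 19, 1985.

\bibitem[GHP21]{GHP} X.~Goaoc, A.~F. Holmsen, and Z.~Pat\'akov\'a. Intersection patterns in spaces with a forbidden homological minor. arXiv:2103.09286.

\bibitem[GPPTW17]{GPPTW} X.~Goaoc, P.~Pat\'ak, Z.~Pat\'akov\'a, M.~Tancer, and U.~Wagner. Bounding Helly numbers via Betti numbers. In \emph{A Journey Through Discrete Mathematics}. Springer, 2017.

\bibitem[Hat02]{Hat} A.~Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem[HKL19]{HKL} A.~F. Holmsen, M.~Kim, and S.~Lee. Nerves, minors, and piercing numbers. \emph{Trans.\ Amer.\ Math.\ Soc.}, 371, 2019.

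\bibitem[HL21]{HL} A.~F. Holmsen and D.~Lee. Radon numbers and fractional Helly theorems. \emph{Israel J.\ Math.}, 241, 2021.

\bibitem[Kal84]{Kal} G.~Kalai. Intersection patterns of convex sets. \emph{Israel J.\ Math.}, 48, 1984.

\bibitem[KNN16]{KNN} G.~Kalai, E.~Nevo, and I.~Novik. Bipartite rigidity. \emph{Trans.\ Amer.\ Math.\ Soc.}, 368, 2016.

\bibitem[KP20]{KP} G.~Kalai and Z.~Pat\'akov\'a. Intersection patterns of planar sets. \emph{Discrete Comput.\ Geom.}, 64:304--323, 2020.

\bibitem[Pat24]{Pat} Z.~Pat\'akov\'a. Bounding Radon numbers via Betti numbers. \emph{Int.\ Math.\ Res.\ Not.}, 2024. arXiv:1908.01677.

\bibitem[PP20]{PP} S.~A. Papadakis and V.~Petrotou. The characteristic 2 anisotropicity of simplicial spheres. arXiv:2012.09815.

\end{thebibliography}
\end{document}
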